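\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{clusteragain}{Theorem \ref{thm:cluster}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\rcr}{rcr}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\title{A Clustering Theorem for Graph Drawings\\ and a $k$-Planar Crossing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in a graph which is almost extremal for the Crossing Lemma, most vertices can be covered by disjoint near-cliques of size proportional to the average degree. From this we deduce that for every $k \ge 2$ there is a nonplanar graph $G$ whose $k$-planar crossing number satisfies $\crs_k(G) \ge (\frac{1}{k^2} + \frac{c}{k^3})\crs(G)$, where $c > 0$ is an absolute constant. Thus the lower bound $1/k^2$ of Pach, Sz\'ekely, T\'oth and T\'oth on the worst-case ratio of these two numbers, which is exact for bipartite graphs and asymptotically exact as $k \to \infty$, is not the true value for any $k \ge 2$. The order of our second term is optimal whenever $k - 1$ is a prime power. Our graphs have chromatic number $O(k)$, and this order is optimal whenever $k$ is a prime power. The same results hold for straight-line drawings.
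\end{abstract}

\section{Introduction}

The crossing number $\crs(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$ in the plane. The \emph{$k$-planar crossing number} $\crs_k(G)$ measures what can be achieved when the edges may be distributed among $k$ planes: it is the minimum of $\crs(H_1) + \cdots + \crs(H_k)$ over all graphs $H_1, \ldots, H_k$ whose union is $G$. Owens~\cite{Owens} introduced it for $k = 2$ in connection with circuit layout, and Shahrokhi et al.~\cite{SSSV} extended it to all $k$. Sending every edge of an optimal drawing to a random plane shows that $\crs_k(G) \le \crs(G)/k$. One would like to know the best inequality of this form, that is, the value of
$$\alpha_k := \sup\left\{\frac{\crs_k(G)}{\crs(G)} : G \text{ is nonplanar}\right\}.$$

It pays to partition the vertices at random instead of the edges. Each plane then receives a graph with several components, and these can be pulled apart. In this way Czabarka, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{CSSV2} proved that $\alpha_2 \le 3/8$. They also showed that $\alpha_2 \ge 8/119$~\cite{CSSV1}. Pach, Sz\'ekely, T\'oth and T\'oth~\cite{PSTT} found the order of magnitude for all $k$ by proving
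$$\frac{1}{k^2} \le \alpha_k \le \frac{2}{k^2} - \frac{1}{k^3}.$$

Later results pointed towards the lower bound. Asplund et al.~\cite{Asplund} used block designs to show that $\alpha_k = (1 + o(1))/k^2$ as $k \to \infty$. Moreover they proved that when the supremum is restricted to bipartite graphs it equals $1/k^2$ for every $k$. To our knowledge no graph with a ratio above $1/k^2$ was known for any $k$. Complete graphs are natural candidates, but already for $k = 2$ the best lower bound on their ratio, due to Hungerl\"ander~\cite{Hun}, is asymptotically about $0.18$. This leaves the following question.

\begin{qu}
\label{qu:main}
Does the inequality $\crs_k(G) \le \crs(G)/k^2$ hold for all graphs $G$, at least for some $k \ge 2$? In particular, does a second plane always remove three quarters of the crossings?
\end{qu}

We show that the answer is negative for every $k \ge 2$.

\begin{thm}[Main result, informally stated]
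\label{thm:main}
There is an absolute constant $c > 0$ such that $\alpha_k \ge \frac{1}{k^2} + \frac{c}{k^3}$ for all $k \ge 2$.
\end{thm}

Our constant $c$ is very small, but the dependence on $k$ is the right one. When $k - 1$ is a prime power we have $\alpha_k \le \frac{1}{k(k-1)}$ (Theorem \ref{thm:upper}), so for these values $\alpha_k = k^{-2} + \Theta(k^{-3})$.

As in~\cite{PSTT}, we start from a graph $G$ with almost the fewest crossings among graphs with $n$ vertices and $m$ edges. For $n \ll m \ll n^2$ this minimum is $(\kappa + o(1))m^3/n^2$, where $\kappa$ is the midrange crossing constant of Pach, Spencer and T\'oth~\cite{PST}. The bound $1/k^2$ follows by applying the same estimate in each plane, and it can be tight only if all $k$ parts of $G$ are again almost extremal. To rule this out we need to know what almost extremal graphs look like.

\begin{thm}[Clustering theorem, informally stated]
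\label{thm:cluster}
Let $H$ be a graph of large average degree $d$ which is almost extremal for the Crossing Lemma. Then most vertices of $H$ can be covered by disjoint clusters of size $\Omega(d)$ which are nearly cliques. The number of edges missing from the clusters is bounded linearly in the amount by which $H$ fails to be extremal.
\end{thm}

The value of $\kappa$ is not known (it lies between $2/27$~\cite{Hun} and $8/(9\pi^2)$~\cite{PT, CSSW}), and neither are the extremal graphs. The theorem needs none of this information, since it is proved by a local improvement: a missing edge inside a cluster can be inserted with too few new crossings. Once we have it, each of the $k$ planes gives us a clustering of the same vertex set. A separator argument confines these clusterings to common small blocks, where they are forced to overlap. Hence many pairs of vertices lie in a cluster in several planes, although such a pair can be an edge in only one of them. This conflict produces the term $c/k^3$.

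\bigskip
\noindent{\bf Graphs of small chromatic number.} Since the inequality in Question \ref{qu:main} holds for bipartite graphs and fails in general, there must be a transition between the two.

\begin{qu}
How large must the chromatic number of $G$ be if $\crs_k(G) > \crs(G)/k^2$?
\end{qu}

For prime powers $k$ we show that the answer is $\Theta(k)$. The inequality holds for all $k$-colorable graphs, while the graphs in Theorem \ref{thm:main} can be taken to be $O(k)$-colorable.

\bigskip
\noindent{\bf Straight-line drawings.} Both~\cite{PSTT} and~\cite{Asplund} also study the variant in which every edge is a line segment, and their lower bound there is again $1/k^2$. We prove a version of the clustering theorem for such drawings, and with it all of our bounds carry over.

\section{Preliminaries}

Graphs are finite and simple, and $v(H)$ and $e(H)$ denote the numbers of vertices and edges of $H$. In a \emph{drawing} the edges are simple polygonal curves which contain no vertices other than their endpoints. Two edges share finitely many interior points, they cross at each of them, and no three edges cross at one point. A drawing is \emph{good} if adjacent edges do not cross and any two edges cross at most once. It is well known that a drawing with the minimum number of crossings is good. In the definition of $\crs_k(G)$ we may assume that the graphs $H_i$ are edge-disjoint and all have vertex set $V(G)$. We then call $H_1, \ldots, H_k$ a \emph{decomposition} of $G$.

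The vertices and crossings of a drawing cut its edges into \emph{arcs}. The \emph{faces} are the connected components of the complement of the drawing. In the \emph{dual graph} two faces are adjacent if they lie on the two sides of an arc, and the \emph{distance} between faces always refers to this graph.

We rely on two standard inequalities.

\begin{thm}[Crossing Lemma~\cite{ACNS, Leighton}, see also~\cite{PT}]
\label{thm:crossing}
If $H$ has $n$ vertices and $m \ge 4n$ edges, then $\crs(H) \ge m^3/(64n^2)$.
\end{thm}

\begin{thm}[\cite{PSS}, in the form used in~\cite{PST}]
\label{thm:bisection}
The vertex set of any graph $F$ with $n \ge 2$ vertices can be split into two parts, each of size at most $2n/3$, so that at most $10\sqrt{\crs(F)} + 2\sqrt{\sum_{u} \deg(u)^2}$ edges join the two parts.
\end{thm}

Applying the latter recursively, as in~\cite{PST}, breaks a graph into small pieces.

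\begin{cor}
\label{cor:blocks}
Let $F$ be a graph with $n$ vertices and maximum degree at most $\Delta$, and let $B \ge 1$. Then $V(F)$ can be partitioned into blocks of size at most $B$ so that the number of edges between different blocks is at most
$$60\sqrt{\frac{n \crs(F)}{B}} + \frac{12\Delta n}{\sqrt{B}}.$$
\end{cor}

\begin{proof}
Starting with $V(F)$, split every part with more than $B$ vertices by applying Theorem \ref{thm:bisection} to the subgraph it induces. A part has \emph{level} $j \ge 0$ if its size lies in the interval $((3/2)^jB, (3/2)^{j+1}B]$. Splitting multiplies sizes by at most $2/3$, so the parts of level $j$ are disjoint and there are at most $(2/3)^j n/B$ of them. Their crossing numbers sum to at most $\crs(F)$ and their squared degrees sum to at most $\Delta^2 n$. By the Cauchy--Schwarz inequality, at most $\sqrt{(2/3)^j n/B}\,(10\sqrt{\crs(F)} + 2\Delta\sqrt{n})$ edges are cut at level $j$. Finally $\sum_{j \ge 0} (2/3)^{j/2} < 6$.
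\end{proof}

\section{Clustering Theorem}

Here we describe the structure of almost extremal graphs. Because we will add contributions from several planes, it is convenient to measure extremality by a quantity which is linear in the number of edges. We reward each edge by $t$ and charge one for each crossing.

\begin{defi}
For a real number $t \ge 9$ let
$$\varphi(t) := \sup_H \frac{t\, e(H) - \crs(H)}{v(H)},$$
where $H$ ranges over graphs with at least one vertex. The \emph{defect} of a graph $H$ is
$$D_t(H) := \varphi(t)\,v(H) - t\,e(H) + \crs(H).$$
\end{defi}

Every graph has nonnegative defect. Apart from this we use only the following crude estimates. In particular the existence of the midrange crossing constant is not needed.

\begin{lem}
\label{lm:phi}
The function $\varphi$ has the following properties.
\begin{enumerate}
\item For all $t \ge 9$ we have $\frac{1}{2}t^{3/2} \le \varphi(t) \le 4t^{3/2}$.
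\item If $t \ge 9$ and $H$ is an $n$-vertex graph with $t\,e(H) \ge \crs(H)$, then $e(H) \le 12\sqrt{t}\,n$ and $\crs(H) \le 12t^{3/2}n$.
\item For every $k \ge 2$ and $0 < \eta < 1$ there are arbitrarily large $t$ with $\varphi(k^2t) \ge (1 - \eta)k^3\varphi(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x = e(H)/v(H)$. If $x < 4$, the quotient in the definition of $\varphi$ is at most $4t$. Otherwise Theorem \ref{thm:crossing} bounds it by $tx - x^3/64 \le \frac{16}{3\sqrt{3}}t^{3/2} < 4t^{3/2}$. For the lower bound put the vertices of $K_p$ in convex position, where $p = \lfloor 2\sqrt{t} \rfloor + 1$. This drawing has $\binom{p}{4}$ crossings, so
$$\varphi(t) \ge \frac{t(p-1)}{2} - \frac{(p-1)^3}{24} \ge \frac{2}{3}t^{3/2} - \frac{t}{2} \ge \frac{1}{2}t^{3/2}.$$

(2) We have $\crs(H) \le t\,e(H) \le 2t\,e(H) - \crs(H) \le \varphi(2t)n \le 12t^{3/2}n$.

(3) Otherwise $\psi(t) := \varphi(t)/t^{3/2}$ satisfies $\psi(k^2t) < (1 - \eta)\psi(t)$ for all large $t$. Iterating this contradicts (1).
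\end{proof}

The next lemma shows that in a drawing with few crossings, the vertices of moderate degree are covered by few small balls of the dual graph. Its proof adapts the packing argument for line arrangements of Chazelle and Welzl~\cite{CW}. Unlike lines, edges may end inside a ball, so we count endpoints as well as crossings.

\begin{lem}
\label{lm:packing}
Consider a good drawing with $n$ vertices, $m$ edges and $X$ crossings. Let $R \ge 2$ be an integer and let $d > 0$. Let $U$ be a set of vertices whose degrees lie between $d$ and $R$, and for each $u \in U$ fix a face $f(u)$ incident to $u$. Then there is a set $Z$ of at most
$$\frac{4X}{R^2} + \frac{4m}{R} + \frac{n}{d}$$
faces such that every $f(u)$ is within distance $8R$ of a face in $Z$.
\end{lem}

\begin{proof}
We estimate distances in two ways. By walking around a vertex of degree $j$, any two faces incident to it are at distance at most $j/2$. By walking beside an edge and changing sides at most once, if two of its arcs are separated by $j$ crossings, then any face bordering the first is within distance $j + 1$ of any face bordering the second.

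An \emph{end} is an edge together with one of its endpoints, and its faces are those bordering the arc of the edge at that endpoint. The faces of a vertex or a crossing are those incident to it. We say that a vertex, crossing or end is \emph{near} a face $f$ if all of its faces are within distance $4R$ of $f$. We claim that for every $u \in U$, the face $f = f(u)$ has at least $R^2/4$ crossings, or at least $R/2$ ends, or at least $d$ vertices near it. Note that all faces at $u$ are within distance $R/2$ of $f$.

Suppose first that some edge at $u$ has at least $R$ crossings. Let $x_1, \ldots, x_R$ be the first $R$ of them starting from $u$, and let $e_i$ be the other edge through $x_i$. The edges $e_i$ are distinct since the drawing is good. Follow each $e_i$ from $x_i$ in an arbitrary direction until we have met $R$ further crossings or reached an end. All faces of these crossings and ends are within distance $R/2 + 2(R + 1) \le 4R$ of $f$. If at least $R/2$ of the walks reach an end, then at least $R/2$ ends are near $f$. If not, then at least $R/2$ edges carry $R$ crossings near $f$ each. A crossing lies on only two edges, so at least $R^2/4$ crossings are near $f$.

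Suppose now that every edge at $u$ has fewer than $R$ crossings. For each neighbor $w$ of $u$, the faces of the end of $uw$ at $w$ are then within distance $3R/2$ of $f$. If some neighbor $w$ has degree greater than $R$, then $R$ consecutive ends around $w$, beginning with that of $uw$, are near $f$. Otherwise all neighbors of $u$ are near $f$, and there are at least $d$ of them. This proves the claim.

Let $Z$ be a maximal subset of $\{f(u) : u \in U\}$ with pairwise distances greater than $8R$. By maximality every $f(u)$ is within distance $8R$ of $Z$. None of the $X$ crossings, $2m$ ends and $n$ vertices is near two members of $Z$, so the claim gives the required bound on $|Z|$.
\end{proof}

\begin{defi}
An \emph{$s$-clustering} of an $n$-vertex graph $H$ is a family of pairwise disjoint sets of exactly $s$ vertices, called \emph{clusters}, which together cover all but at most $n/8$ vertices. A \emph{missing pair} is a pair of vertices which lie in the same cluster and are not adjacent in $H$.
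\end{defi}

\begin{clusteragain}
Let $t \ge 10^{14}$, $\sigma = 10^{-7}$ and $s = \lfloor \sigma\sqrt{t} \rfloor$. Every $n$-vertex graph $H$ with $D_t(H) \le t^{3/2}n/100$ has an $s$-clustering with at most $2D_t(H)/t$ missing pairs.
\end{clusteragain}

\begin{proof}
Write $D = D_t(H)$ and fix a good drawing of $H$ with $\crs(H)$ crossings. Since $D \le \varphi(t)n$, we have $t\,e(H) \ge \crs(H)$, and Lemma \ref{lm:phi} gives $e(H) \le 12\sqrt{t}\,n$ and $\crs(H) \le 12t^{3/2}n$. Set $d = \sqrt{t}/4$ and $R = \lfloor t/40 \rfloor \ge t/50$.

We first set aside the vertices of unusual degree. Let $L$ be the set of vertices of degree less than $d$. Deleting $L$ removes at most $d|L|$ edges and does not increase the crossing number. Therefore
$$0 \le D_t(H - L) \le D - \varphi(t)|L| + td|L| \le D - \tfrac{1}{4}t^{3/2}|L|,$$
and so $|L| \le n/25$. The number of vertices of degree greater than $R$ is at most $2e(H)/R \le n/100$. Let $U$ consist of all remaining vertices, and choose a face $f(u)$ at each of them. Lemma \ref{lm:packing} gives a set $Z$ of faces with
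$$|Z| \le \frac{48t^{3/2}n}{(t/50)^2} + \frac{48\sqrt{t}\,n}{t/50} + \frac{4n}{\sqrt{t}} \le \frac{2 \cdot 10^5\, n}{\sqrt{t}}.$$

Next we form the clusters. Run breadth-first search in the dual graph to depth $8R$, starting from all of $Z$ at once. This yields $|Z|$ vertex-disjoint trees, each of diameter at most $16R$, which together contain every $f(u)$. For such a tree $\tau$ let $U_\tau = \{u \in U : f(u) \in \tau\}$. We draw $\tau$ by placing a point in each of its faces and joining it to the point of the parent face across one arc. We also join each $u \in U_\tau$ to the point in $f(u)$ by a curve inside $f(u)$. The part of this picture inside any face is a star, so it can be drawn without crossings. Different trees use different faces, arcs and vertices, and hence we obtain pairwise disjoint plane trees.

Thicken these plane trees to pairwise disjoint closed discs $N_\tau$, keeping the vertices of $U_\tau$, which are leaves, on the boundary of $N_\tau$. Apart from these vertices, the drawing of $H$ meets $N_\tau$ only in disjoint short curves running across the disc, one for each edge of $\tau$. Such a curve separates $u$ from $w$ in $N_\tau$ exactly when the corresponding edge lies on the path from $f(u)$ to $f(w)$ in $\tau$. Thus any two vertices of $U_\tau$ are separated by at most $16R$ of the curves.

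Going around the boundary of each $N_\tau$, we divide $U_\tau$ into runs of $s$ consecutive vertices and leave out fewer than $s$ vertices. These runs are our clusters. The number of uncovered vertices is at most
$$\frac{n}{25} + \frac{n}{100} + s|Z| \le \frac{n}{25} + \frac{n}{100} + \frac{n}{50} < \frac{n}{8}.$$

It remains to bound the number $M$ of missing pairs. Let $H^+$ be obtained from $H$ by adding all of them as edges. By a homeomorphism we identify each $N_\tau$ with a round disc in such a way that the short curves become chords, and we draw the new edges as chords too, perturbing them slightly to avoid triple crossings. A new edge has at most $16R$ crossings with old edges. New edges from different clusters do not cross, since they lie in different discs or have their endpoints in disjoint boundary intervals of one disc. Within its own cluster a new edge crosses fewer than $s^2/2$ new edges, each once. Hence
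$$\crs(H^+) \le \crs(H) + \left(16R + \frac{s^2}{4}\right)M \le \crs(H) + \frac{tM}{2}.$$
It follows that $0 \le D_t(H^+) \le D - tM + tM/2$, which means that $M \le 2D/t$.
\end{proof}

\section{A $k$-Planar Crossing Bound}
\label{sec:main}

We now show that the parts of a decomposition cannot all be well clustered, unless the whole graph has many crossings. The counting is modeled on the classical fact that a net of order $q$ has at most $q + 1$ parallel classes, with clusters in the role of lines.

\begin{prop}
\label{prp:overlap}
Let $A \ge 1$ and $\mu = 1/(5 \cdot 10^{10}A)$, and let $k \ge 2$ and $s \ge k/\mu$ be integers. Let $G$ be an $n$-vertex graph with $\crs(G) \le A(ks)^3n$, let $H_1, \ldots, H_k$ be a decomposition of $G$, and for each $i$ let $\calC_i$ be an $s$-clustering of $H_i$ with $M_i$ missing pairs. Then $M_1 + \cdots + M_k \ge \mu sn$.
\end{prop}

\begin{proof}
Put $M = M_1 + \cdots + M_k$ and suppose that $M < \mu sn$. Let $P_i$ be the set of unordered pairs of distinct vertices which lie in a common cluster of $\calC_i$. We estimate
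$$Q := \sum_{i \ne j} |P_i \cap P_j|$$
in two ways, where the sum is over ordered pairs of indices.

Consider a pair of vertices which belongs to exactly $r \ge 1$ of the sets $P_i$. It contributes $r(r - 1) \le k(r - 1)$ to $Q$. It is an edge of at most one $H_i$, so it contributes at least $r - 1$ to $M$. Therefore
\begin{equation}
\label{eq:upper}
Q \le kM.
\end{equation}

For a lower bound we first confine the clusters to blocks. Let $F$ be the spanning subgraph of $G$ with edge set $\bigcup_i (P_i \cap E(H_i))$. Its maximum degree is at most $ks$, and $\crs(F) \le A(ks)^3n$. Set $b = 10^8A$, so that $\mu = 1/(500b)$. Corollary \ref{cor:blocks} with $B = bks$ partitions the vertices into blocks of size at most $B$, with at most
$$\frac{60\sqrt{A} + 12}{\sqrt{b}}\,ksn \le \frac{ksn}{64}$$
edges of $F$ between different blocks. A member of $P_i$ is either a missing pair of $\calC_i$ or an edge of both $F$ and $H_i$. As the graphs $H_i$ are edge-disjoint, the number of pairs in $P_i$ whose vertices lie in different blocks, summed over $i$, is at most $M + ksn/64 \le ksn/32$.

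Call a vertex $u$ \emph{$i$-local} if it belongs to a cluster of $\calC_i$ which has at least $s/2$ vertices in the block of $u$. A vertex which is covered by $\calC_i$ but is not $i$-local forms a pair of $P_i$ with more than $s/2$ vertices of other blocks. This can happen for at most $2(ksn/32)/(s/2) = kn/8$ choices of $(u, i)$. For at most $kn/8$ further choices $u$ is not covered by $\calC_i$. So if $g(u)$ denotes the number of indices $i$ for which $u$ is $i$-local, then the average of $g$ is at least $3k/4$. Let $W_{ij}$ be the set of vertices which are both $i$-local and $j$-local. By convexity, and because $k \ge 2$,
\begin{equation}
\label{eq:local}
\sum_{i \ne j} |W_{ij}| = \sum_u g(u)(g(u) - 1) \ge n \cdot \frac{3k}{4}\left(\frac{3k}{4} - 1\right) \ge \frac{3k^2n}{16}.
\end{equation}

Fix $i \ne j$ and classify the vertices of $W_{ij}$ by their block, their cluster in $\calC_i$ and their cluster in $\calC_j$. In each clustering at most $2|K|/s$ clusters have $s/2$ or more vertices in a given block $K$. The number of nonempty classes is therefore at most
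$$\sum_K \frac{4|K|^2}{s^2} \le \frac{4Bn}{s^2} = \frac{4bkn}{s}.$$
Two distinct vertices in the same class form a pair of $P_i \cap P_j$, so the Cauchy--Schwarz inequality gives $2|P_i \cap P_j| \ge s|W_{ij}|^2/(4bkn) - n$. We sum this over the fewer than $k^2$ choices of $(i, j)$. Using the Cauchy--Schwarz inequality again together with \eqref{eq:local}, we get
$$2Q \ge \frac{s}{4bkn} \cdot \frac{1}{k^2}\left(\frac{3k^2n}{16}\right)^2 - k^2n = \frac{9ksn}{1024b} - k^2n \ge 4\mu ksn - \mu ksn.$$
By \eqref{eq:upper} this implies $M \ge \frac{3}{2}\mu sn$, contrary to our assumption.
\end{proof}

\begin{prop}
\label{prp:defect}
Let $\lambda = 5 \cdot 10^{-42}$, let $k \ge 2$, and let $t$ be sufficiently large in terms of $k$. If $G$ is an $n$-vertex graph with $\crs(G) \le 12k^3t^{3/2}n$, then every decomposition $H_1, \ldots, H_k$ of $G$ satisfies
$$\sum_{i=1}^k D_t(H_i) \ge \lambda t^{3/2}n.$$
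\end{prop}

\begin{proof}
Defects are nonnegative, so we may assume that each of them is at most $t^{3/2}n/100$. Theorem \ref{thm:cluster} then gives $s$-clusterings of $H_1, \ldots, H_k$ with at most $\frac{2}{t}\sum_i D_t(H_i)$ missing pairs in total. Since $s \ge \sigma\sqrt{t}/2$, we have $\crs(G) \le 96\sigma^{-3}(ks)^3n$. Thus for large $t$ Proposition \ref{prp:overlap} applies with $A = 10^{23}$ and $\mu = 2 \cdot 10^{-34}$, and
$$\sum_{i=1}^k D_t(H_i) \ge \frac{t}{2}\,\mu sn \ge \frac{\mu\sigma}{4}\,t^{3/2}n = \lambda t^{3/2}n. \qedhere$$
\end{proof}

The main result follows by comparing the defects at the two scales $t$ and $k^2t$.

\begin{mainagain}
Let $c = 10^{-43}$. For every $k \ge 2$ there is a nonplanar graph $G$ of chromatic number at most $k/c$ such that
$$\crs_k(G) \ge \left(\frac{1}{k^2} + \frac{c}{k^3}\right)\crs(G).$$
\end{mainagain}

\begin{proof}
Let $\eta = c/k$, and note that $1/\eta$ is an integer. By Lemma \ref{lm:phi} we can choose $t \ge 10^{14}$, large enough for Proposition \ref{prp:defect}, such that $T := k^2t$ satisfies $\varphi(T) \ge (1 - \eta)k^3\varphi(t)$. Take a graph $G_0$, on $n$ vertices say, with $T e(G_0) - \crs(G_0) \ge (1 - \eta)\varphi(T)n$.

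Color the vertices of $G_0$ independently and uniformly with $1/\eta$ colors, and delete the monochromatic edges from an optimal drawing of $G_0$. An edge survives with probability $1 - \eta$, and a crossing survives with probability at most $1 - \eta$. Hence some outcome is a $(k/c)$-colorable graph $G$ on $n$ vertices with
\begin{equation}
\label{eq:choice}
T e(G) - \crs(G) \ge (1 - \eta)^3k^3\varphi(t)n \ge k^3\varphi(t)n - 12ck^2t^{3/2}n,
\end{equation}
where the last step uses $(1 - \eta)^3 \ge 1 - 3\eta$ and $\varphi(t) \le 4t^{3/2}$. The first inequality in \eqref{eq:choice} has two consequences. It gives $e(G) \ge k\sqrt{t}\,n/16 > 3n$, so $G$ is nonplanar. It also gives $T e(G) \ge \crs(G)$, so by Lemma \ref{lm:phi}
\begin{equation}
\label{eq:few}
\crs(G) \le 12T^{3/2}n = 12k^3t^{3/2}n.
\end{equation}

Let $H_1, \ldots, H_k$ be a decomposition of $G$ which attains $\crs_k(G)$. The definition of the defect and Proposition \ref{prp:defect} give
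$$\crs_k(G) = t\,e(G) - k\varphi(t)n + \sum_{i=1}^k D_t(H_i) \ge t\,e(G) - k\varphi(t)n + \lambda t^{3/2}n.$$
We multiply by $k^2$ and apply \eqref{eq:choice}, then $\lambda \ge 24c$, and finally \eqref{eq:few}:
\begin{align*}
k^2\crs_k(G) &\ge T e(G) - k^3\varphi(t)n + \lambda k^2t^{3/2}n\\
&\ge \crs(G) + (\lambda - 12c)k^2t^{3/2}n\\
&\ge \crs(G) + 12ck^2t^{3/2}n\\
&\ge \left(1 + \frac{c}{k}\right)\crs(G). \qedhere
\end{align*}
\end{proof}

Neither the order $k^{-3}$ of the gain nor the order $k$ of the chromatic number can be improved in general. To see this we apply the random vertex partition of~\cite{CSSV2, PSTT} with an affine plane. The use of resolvable designs for this purpose, and the random placement of edges whose endpoints receive the same label, are both due to Asplund et al.~\cite{Asplund}. Their general formula for resolvable designs already yields $\alpha_k \le k^{-2} + O(k^{-3})$ when $k - 2$ is a prime power, and they prove the case $q = 2$ of both statements below.

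\begin{thm}
\label{thm:upper}
Let $q$ be a prime power.
\begin{enumerate}
\item Every graph $G$ satisfies $\crs_{q+1}(G) \le \crs(G)/(q(q+1))$.
\item Every $q$-colorable graph $G$ satisfies $\crs_q(G) \le \crs(G)/q^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a good drawing of $G$ with $\crs(G)$ crossings.

(1) Label the vertices by independent uniformly random points of $\F_q^2$. Assign each edge to the line through the labels of its endpoints. If the two labels coincide, choose one of the $q + 1$ lines through that point uniformly and independently. Each edge is then assigned to a uniformly random one of the $q(q + 1)$ lines, and the lines of two vertex-disjoint edges are independent.

We use one plane for each of the $q + 1$ parallel classes. Edges assigned to distinct parallel lines have no common endpoint. We can therefore draw the edges of each line as in the fixed drawing, and translate these subdrawings away from each other within their plane. A crossing survives only when its two edges are assigned to the same line. Crossing edges are vertex-disjoint, so this has probability $1/(q(q+1))$, and the bound follows by linearity of expectation.

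(2) Let $a : V(G) \to \F_q$ be a proper coloring, and label each vertex $u$ by $(a(u), y(u))$ with the $y(u) \in \F_q$ independent and uniform. The labels of the endpoints of an edge determine a uniformly random one of the $q^2$ non-vertical lines. These lines form $q$ parallel classes, and we conclude as in (1).
\end{proof}

\begin{cor}
\label{cor:alpha}
If $k - 1$ is a prime power, then
$$\frac{1}{k^2} + \frac{c}{k^3} \le \alpha_k \le \frac{1}{k^2} + \frac{1}{k^2(k - 1)}.$$
\end{cor}

\noindent{\bf Remark. }The sequence $\alpha_k$ is nonincreasing. Hence Theorem \ref{thm:upper} improves the upper bounds tabulated in~\cite{Asplund} for all $4 \le k \le 10$. For instance it gives $\alpha_4 \le 1/12$ in place of $235/2401$. For large $x$ the interval $[x - x^{0.525}, x]$ contains a prime~\cite{BHP}, so for arbitrary $k$ we get $\alpha_k \le k^{-2} + O(k^{-2.475})$.

\section{Bounds for Straight-Line Drawings}

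The \emph{rectilinear crossing number} $\rcr(G)$ is the least number of crossings in a drawing of $G$ whose vertices are in general position and whose edges are line segments. Following~\cite{PSTT}, let $\rcr_k(G)$ be the minimum of $\rcr(H_1) + \cdots + \rcr(H_k)$ over all decompositions of $G$.

The only step of our argument which needs curved edges is the insertion of the missing pairs. To insert them as segments we replace the discs $N_\tau$ by convex cells, which are supplied by the cutting theorem of de Berg and Schwarzkopf.

\begin{thm}[\cite{dBS}]
\label{thm:cutting}
There is an absolute constant $C$ with the following property. Given $m$ segments in general position with $X$ crossings, and a number $1 \le R \le m$, the plane can be covered by at most $C(m/R + X/R^2)$ closed convex cells with nonempty, pairwise disjoint interiors, so that the interior of each cell meets at most $R$ of the segments.
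\end{thm}

\begin{thm}
\label{thm:rect}
There is an absolute constant $c' > 0$ such that for every $k \ge 2$ some nonplanar graph $G$ of chromatic number at most $k/c'$ satisfies
$$\rcr_k(G) \ge \left(\frac{1}{k^2} + \frac{c'}{k^3}\right)\rcr(G).$$
Moreover Theorem \ref{thm:upper} remains true with $\rcr$ in place of $\crs$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:upper} only translates subdrawings, so it preserves straight edges. For the lower bound we redefine $\varphi$ and $D_t$ using $\rcr$ in place of $\crs$. Lemma \ref{lm:phi} remains valid, because $\rcr \ge \crs$ and the drawing of $K_p$ in its proof has straight edges. We show that Theorem \ref{thm:cluster} also remains valid for large $t$, provided that $\sigma$ is a sufficiently small absolute constant.

Let $H$ have $n$ vertices and $m$ edges, and suppose that $D_t(H) \le t^{3/2}n/100$. As before $m \le 12\sqrt{t}\,n$ and $\rcr(H) \le 12t^{3/2}n$. We also have $tm \ge \varphi(t)n - D_t(H)$, which gives $m \ge \sqrt{t}\,n/3$. Together with $m \le n^2/2$ this implies $n \ge 2\sqrt{t}/3$, and so $m \ge 2t/9$. Fix an optimal straight-line drawing of $H$ with its vertices in generic position. Shorten every edge slightly at both ends, without losing its crossing with any segment spanned by two vertices. Theorem \ref{thm:cutting}, applied to the shortened edges with $R = t/5 \le m$, produces $O(n/\sqrt{t})$ cells.

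Assign each vertex to one cell containing it. Within each cell we sort the vertices by their $x$-coordinates and divide them into runs of $s = \lfloor \sigma\sqrt{t} \rfloor$ consecutive vertices, leaving out fewer than $s$. Altogether $O(\sigma n)$ vertices are left out, so for small $\sigma$ the runs form an $s$-clustering. We draw its $M$ missing pairs as segments.

Let $uw$ be a new edge whose endpoints are assigned to a cell $S$. We claim that any segment which crosses $uw$ meets the interior of $S$. Indeed, $S$ contains a nondegenerate triangle with side $uw$, and the crossing segment enters the interior of this triangle. It follows that $uw$ crosses at most $R$ old edges and no new edge of another cell. Different clusters in one cell are separated by vertical lines, so $uw$ crosses new edges only within its own cluster. Thus we have added at most $(R + s^2/4)M \le tM/2$ crossings. The enlarged graph has nonnegative defect, and hence $M \le 2D_t(H)/t$ as required.

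Proposition \ref{prp:overlap} can be used unchanged, since an upper bound on $\rcr(G)$ is also one on $\crs(G)$. The proof of Proposition \ref{prp:defect}, with $A = 96\sigma^{-3}$, now gives its rectilinear version for some absolute constant $\lambda' > 0$. The proof of Theorem \ref{thm:main} then applies with any $c' \le \min\{1/2, \lambda'/24\}$ whose reciprocal is an integer.
\end{proof}

\section{Conclusion}

We proved that almost extremal graphs for the Crossing Lemma are largely covered by big near-cliques, and that for this reason such a graph cannot be decomposed into $k \ge 2$ graphs which are all equally close to extremal. As a consequence $\alpha_k > 1/k^2$ for all $k \ge 2$, and the difference has order $k^{-3}$ when $k - 1$ is a prime power. We made no effort to optimize the constant $c$, and the exact value of $\alpha_k$ remains unknown for every $k \ge 2$.

We end with three problems which our methods do not resolve:

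\begin{enumerate}
\item Determine $\alpha_2$. We now know that $1/4 < \alpha_2 \le 3/8$, and it is open whether the upper bound is strict as well.
\item Decide whether $\alpha_k - k^{-2} = O(k^{-3})$ holds for all $k$, or whether the second term really depends on the distance from $k$ to the orders of affine planes.
\item Find the order of magnitude of the analogous ratio when the edges are straight and each vertex must have the same position in all $k$ planes. The bounds in~\cite{PSTT} are $1/k^2$ and $1/k$, and Theorem \ref{thm:rect} shows that the lower one is not exact.
\end{enumerate}

\end{document}
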